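\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Cycles with heterodimensional tangencies]{Homoclinic tangencies and strange attractors near cycles with heterodimensional tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unfoldings of a heterodimensional cycle which contains a heterodimensional tangency.
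Kiriki, Nishizawa and Soma found generically unfolding quadratic homoclinic tangencies in such families in dimension three, assuming linearizability and positive eigenvalues.
We remove both assumptions, extend the theorem to every dimension and co-index, and show that the two remaining general position conditions cannot be dropped.
In dimension three, we prove that a generic family has strange attractors for a set of parameters of positive measure as soon as one of the two saddles contracts volume.
No sectional dissipativity is needed, and the condition is sharp.
Consequently, every three-dimensional diffeomorphism with such a cycle is a $C^\ell$ limit, $1\le \ell\le\infty$, of diffeomorphisms with infinitely many strange attractors or infinitely many strange repellers.
\end{abstract}

\maketitle

\section{Introduction}

Homoclinic tangencies and heterodimensional cycles are the two basic known obstructions to hyperbolicity.
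A cycle need not produce tangencies, since it may be partially hyperbolic.
D\'iaz, Nogueira and Pujals \cite{DNP} introduced a degeneracy of cycles which destroys domination, and showed that it leads to the Newhouse phenomenon in the $C^1$ topology.
This paper concerns the same degeneracy in higher regularity and within a prescribed family.

Let $\varphi$ be a diffeomorphism of a manifold $M$ of dimension $d\ge3$.
Let $p,q$ be saddle fixed points with $\dim W^u(p)=k$ and $\dim W^u(q)=k+c$, where $c\geq 1$ is the \emph{co-index}.
Suppose that there are points
\[
s\in W^u(p)\cap W^s(q),\qquad r\in W^u(q)\cap W^s(p).
\]
The union $\mathcal C$ of the orbits of $p,q,r,s$ is a \emph{heterodimensional cycle}.
The point $r$ is a \emph{heterodimensional tangency} if $W^u(q)$ and $W^s(p)$ are not transverse there.
We write $J_p=|\det d\varphi_p|$ and $J_q=|\det d\varphi_q|$.

Kiriki, Nishizawa and Soma \cite[Theorem A]{KNS} studied two-parameter unfoldings $\{\varphi_{\mu,\nu}\}$ of such a cycle when $d=3$.
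They assumed that $q$ has distinct positive eigenvalues, that the family is $C^2$ linearizable at $q$, and three general position conditions.
For every small $\mu$ of one sign, they obtained infinitely many $\nu$ with a generically unfolding quadratic homoclinic tangency.

Our first theorem extends this result.
Its conditions are given in Section \ref{s2}.
Conditions (C1) and (C2) say only that $s$ and $r$ are nondegenerate and are unfolded by $\nu$ and $\mu$, respectively.

\begin{mtheorem}\label{A}
Let $\{\varphi_\ep\}$, $\ep=(\mu,\nu)\in\R\times\R^c$, be a $C^2$ family with $\varphi_0=\varphi$ which satisfies {\rm(C1)} and {\rm(C2)}.
Let $U$ be a neighborhood of $\mathcal C$.
\begin{enumerate}[\rm(1)]
\item There are parameters $\ep_m\to0$ for which $p_{\ep_m}$ has a homoclinic tangency with orbit in $U$.
If $k=1$ and $r$ is elliptic, these tangencies are quadratic and unfold generically with respect to $\ep$.
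\item Suppose that {\rm(C3)} holds, and that {\rm(C4)} holds with the sign $\sigma$.
Then, for every sufficiently small $\mu$ of sign $\sigma$, there are nonzero $\nu_i\to0$ for which $p_{\mu,\nu_i}$ has a quadratic homoclinic tangency, with orbit in $U$, that unfolds generically with respect to $\nu$.
\item For $d=3$ and small $U$, there are $C^\infty$ families satisfying {\rm(C1)}, {\rm(C2)} and either prescribed one of {\rm(C3)}, {\rm(C4)}, in which $p_\ep$ never has a quadratic homoclinic tangency with orbit in $U$.
There are also families satisfying {\rm(C1)--(C4)} in which $p_\ep$ has no homoclinic orbit in $U$ when $\sigma\mu\le0$.
\end{enumerate}
\end{mtheorem}

\begin{remark}
(1) The hypotheses of \cite[Theorem A]{KNS} imply (C1)--(C4).
Linearizability is no longer needed, nor is the condition $r\notin W^{uu}(q)$.

(2) If $d=3$ and the unstable eigenvalues of $q$ are neither real nor purely imaginary, then (C3) and (C4) hold automatically.
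If moreover $r$ is hyperbolic and their argument is an irrational multiple of $\pi$, both signs of $\mu$ are allowed.
See Remark \ref{r3d}.

(3) Conditions (C1) and (C2) pass to the \emph{inverse family} $\{\varphi_\ep^{-1}\}$, with $p$ and $q$ interchanged.
So there are corresponding statements for $q$.
\end{remark}

We turn to attractors.
A \emph{strange attractor} is a compact invariant set whose basin has nonempty interior, and which contains a point $z$ with dense forward orbit and $\|d\varphi^n_z\|\ge Ce^{\chi n}$ for some $C,\chi>0$ and all $n\geq0$.
A saddle is \emph{sectionally dissipative} if every product of two of its eigenvalues has modulus less than one.
In \cite[Corollary B]{KNS}, strange attractors are obtained when $p$ is sectionally dissipative and the family is also $C^3$ linearizable at $p$.
The next theorem contains that result and identifies the correct threshold.
Condition (C5) is one more generic condition, and it is void in the sectionally dissipative case.

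\begin{mtheorem}\label{B}
Let $d=3$, and let $\{\varphi_{\mu,\nu}\}$ be a $C^\infty$ family satisfying {\rm(C1)} and {\rm(C2)}.
\begin{enumerate}[\rm(1)]
\item Suppose that $J_p<1$ and the family satisfies {\rm(C3)--(C5)}, or that $J_q<1$ and the inverse family satisfies {\rm(C3)--(C5)}.
Let $U$ be a neighborhood of $\mathcal C$.
Then every neighborhood of $(0,0)$ contains a set of positive Lebesgue measure on which $\varphi_{\mu,\nu}$ has a nonhyperbolic strange attractor in $U$.
It also contains a parameter at which a sectionally dissipative periodic saddle has a generically unfolding quadratic homoclinic tangency.
\item If $\min\{J_p,J_q\}>1$ and $U$ is small, then no diffeomorphism $C^1$ close to $\varphi$ has a strange attractor in $U$.
\end{enumerate}
\end{mtheorem}

When arbitrary perturbations are allowed, all the generic conditions disappear.

\begin{mcorollary}\label{C}
Let $M$ be closed and $1\le\ell\le\infty$.
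Let $\varphi\in\mathrm{Diff}^\ell(M)$ have a heterodimensional cycle $\mathcal C$ containing a heterodimensional tangency.
\begin{enumerate}[\rm(1)]
\item The map $\varphi$ is a $C^\ell$ limit of diffeomorphisms with a homoclinic tangency associated to the continuation of $p$, and likewise for $q$.
If $\ell\ge2$, it is a limit of diffeomorphisms with $C^\ell$ robust homoclinic tangencies.
\item Let $d=3$.
Then $\varphi$ is a $C^\ell$ limit of diffeomorphisms with strange attractors in arbitrarily small neighborhoods of $\mathcal C$ if and only if $\min\{J_p,J_q\}\le1$.
In that case it is a limit of diffeomorphisms with infinitely many strange attractors and, if $\ell\ge2$, it lies in the closure of an open set in which generic maps have infinitely many sinks.
Otherwise these conclusions hold for $\varphi^{-1}$.
\end{enumerate}
\end{mcorollary}

We rely on the following two theorems.
Put $\mathcal P_a(x,y,z)=(x^2+a,0,0)$.

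\begin{theorem}[Viana \cite{V}; Mora and Viana \cite{MV} for surfaces]\label{viana}
There are a compact box $\mathcal B\subset\R\times\R^3$ and a $C^3$ open neighborhood $\mathcal V$ of $\mathcal P|_{\mathcal B}$ with the following property.
Every smooth family of embeddings in $\mathcal V$ has a nonhyperbolic strange attractor for a set of values $a$ near $-2$ of positive measure.
The attractor is the closure of the unstable manifold of the continuation of the fixed point $(-1,0,0)$ of $\mathcal P_{-2}$.
\end{theorem}

Those papers use the form $1-ax^2$, which is conjugate to $x^2-a$.

\begin{theorem}[\cite{N,GTS,PV,R,L}]\label{newhouse}
Let $2\le\ell\le\infty$.
A smooth diffeomorphism with a homoclinic tangency is a $C^\ell$ limit of diffeomorphisms with $C^\ell$ robust homoclinic tangencies.
If the saddle is sectionally dissipative, the map lies in the closure of a $C^\ell$ open set in which generic maps have infinitely many sinks, and it is a $C^\infty$ limit of maps with infinitely many strange attractors.
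\end{theorem}

\begin{remark}[Earlier work]
After \cite{KNS}, robust heterodimensional tangencies were constructed in \cite{KS}.
Renormalization at heterodimensional tangencies was developed in \cite{DKS,DP1} in order to produce blenders.
The closest result to Corollary \ref{C}(1) is due to D\'iaz and P\'erez \cite{DP2}.
They obtain robust tangencies for a class of three-dimensional cycles with an elliptic tangency between two linearizable saddle-foci, subject to spectral and transition conditions.
They also stabilize the cycle, a question we do not address.

Tatjer \cite{T} discovered that homoclinic tangencies of codimension two can produce attractors without sectional dissipativity.
See also \cite{GGT}, and \cite{GMO,GST} for saddle-foci.
The two limit maps in Lemma \ref{rescale} come from that theory.
Barrientos \cite{Ba} obtains Tatjer's tangencies by $C^1$ perturbations of cycles with nonreal eigenvalues.
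The new point in Theorem \ref{B} is that the two parameters which unfold the cycle already supply the degeneracy needed for this mechanism, for real and nonreal eigenvalues alike.
\end{remark}

We do not know whether (C3) is needed in Theorem \ref{A}(2) when $r$ is elliptic, or whether (C5) is needed in Theorem \ref{B}.
We do not treat attractors for $d>3$.

\medskip
\noindent{\bf Outline of the proofs.}
As in \cite{KNS}, we follow a disk of $W^u(p)$ from $s$, past $q$, to $r$.
Section \ref{s3} controls its direction and curvature by an estimate on the Grassmannian, which replaces linearization.
Section \ref{s4} finds the tangencies by the implicit function theorem and by a blow-up at $r$.
The first of these constructions also lets us prescribe the tangent plane of $W^s(p)$ near $s$.
In Section \ref{s5} we turn this plane until one coefficient of the first return map takes a required value.
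The return map, or its inverse, can then be renormalized to a family in $\mathcal V$.
Section \ref{s6} proves Corollary \ref{C}.

\section{Definitions and generic conditions}\label{s2}

\subsection{Definitions}

\begin{definition}
(1) Let $S=F^{-1}(0)$, where $F$ is a $C^2$ submersion to $\R^k$.
Let $Y$ be a $C^2$ submanifold with $\dim Y\ge k$, and let $\tau\in Y\cap S$.
Suppose that $d(F|_Y)_\tau$ has rank $k-1$.
After a linear change in $\R^k$, write $F=(F',F'')\in\R^{k-1}\times\R$ with $d(F''|_Y)_\tau=0$.
The tangency $\tau$ is \emph{nondegenerate} if the Hessian of $F''|_Y$ is nondegenerate on $T_\tau Y\cap T_\tau S$.
It is \emph{elliptic} if this form is definite, and \emph{hyperbolic} otherwise.
A nondegenerate tangency with $\dim Y=k$ is called \emph{quadratic}.

(2) An intersection point of two submanifolds is \emph{quasi-transverse} if their tangent spaces meet only in $0$.

(3) An intersection point of members of two families $\{Y_t\}$, $\{S_t\}$ \emph{unfolds generically with respect to $t$} if $\bigcup_tY_t\times\{t\}$ and $\bigcup_tS_t\times\{t\}$ are transverse at that point.
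\end{definition}

\subsection{Generic conditions}

\begin{enumerate}
\item[(C1)] The point $s$ is quasi-transverse and unfolds generically with respect to $\nu$.
\end{enumerate}
The intersection then persists along a curve $\nu=\tilde\nu(\mu)$.
As in \cite{KNS}, we replace $\nu$ by $\nu-\tilde\nu(\mu)$.
The next condition refers to these new parameters, which is also how it is used in \cite[Section 4]{KNS}.
\begin{enumerate}
\item[(C2)] The tangency $r$ is nondegenerate and unfolds generically with respect to $\mu$ along $\nu=0$.
\end{enumerate}

Put $u=k+c$.
Near $q_\ep$, take coordinates $(x,z)\in\R^u\times\R^{d-u}$, as smooth as the family, in which $W^u_{\rm loc}(q_\ep)=\{z=0\}$ and $W^s_{\rm loc}(q_\ep)=\{x=0\}$.
None of our conditions changes when $r,s$ are replaced by iterates, so we may assume that $r=(x_r,0)$ and $s=(0,z_s)$ are close to $q$.
Near $r$, write $W^s(p_\ep)=\{F(x,z,\ep)=0\}$.
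By (C2), we can arrange that $F=(F',F'')$ satisfies $\partial_xF''=0$ and $\partial_\mu F''=-1$ at $(x_r,0,0)$.
At this point set
\[
A=\partial_xF',\qquad K=\ker A,\qquad Q=\tfrac12\partial_x^2F''.
\]
Then $A$ is onto, $\dim K=c+1$, and $Q|_K$ is nondegenerate.
We write $Q(v)$ for $Q(v,v)$.
For $\sigma=\pm1$, a $k$-plane $E\subset\R^u$ is \emph{$\sigma$-admissible} if $E\cap K$ is a line $\R v$ with $Q(v)\ne0$, and there is $w\in K$ with $Q(v,w)=0$ and $Q(w)=\sigma$.

Let $g$ be the restriction of $\varphi$ to $W^u_{\rm loc}(q)$.
Let $\Gamma=dg_0$ have eigenvalues $\beta_1,\dots,\beta_u$ with $|\beta_1|\ge\dots\ge|\beta_u|$.
Let $V^+,V^0,V^-$ be the spectral subspaces of the eigenvalues with modulus greater than, equal to, and less than $|\beta_k|$, respectively.
Define
\begin{gather*}
\mathcal G=\{E:\ \dim E=k,\ V^+\subset E\subset V^+\oplus V^0\},\\
H(E)=\lim_{n\to\infty}d(g^n)_{g^{-n}(x_r)}\Gamma^{-n}E\qquad(E\in\mathcal G).
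\end{gather*}
The limit exists, as is shown after Lemma \ref{grass}.
If $|\beta_k|>|\beta_{k+1}|$, then $\mathcal G$ is one point, and $H$ gives the tangent plane of the strong unstable leaf through $r$.

\begin{enumerate}
\item[(C3)] Every limit of the planes $T_{\varphi^j(s)}W^u(p)$ as $j\to\infty$ belongs to $\mathcal G$.
\item[(C4)] There is a sign $\sigma$ such that, for each $E\in\mathcal G$, some $H(\Gamma^jE)$ with $j\in\mathbb Z$ is $\sigma$-admissible.
\end{enumerate}

For a generic spectrum, $\mathcal G$ is a point or a circle on which $\Gamma$ acts as an irrational rotation.
Then (C3) and (C4) hold when the invariant manifolds are in general position at $s$ and $r$.

\begin{remark}\label{r3d}
Let $d=3$.
If $|\beta_1|>|\beta_2|$, then (C3) says that $W^u(p)$ is transverse at $s$ to an extended stable manifold of $q$.
Condition (C4) says that $Q$ does not vanish on the strong unstable direction.
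In linearizing coordinates, these are the last two requirements in condition (C4) of \cite{KNS}.

If $|\beta_1|=|\beta_2|$, then $\mathcal G$ consists of all lines, so (C3) is void.
If in addition $r$ is elliptic, then (C4) is automatic.
Suppose that $r$ is hyperbolic and $\beta_1\notin\R$.
Then $H$ is projective, and $\Gamma$ acts as a rotation of $\mathcal G=\R/\pi\mathbb Z$.
The lines that $H$ sends to admissible lines form two open arcs, one for each sign, and one arc has length at least $\pi/2$.
Every orbit meets this arc unless $\beta_1\in i\R$.
Every orbit meets both arcs if the rotation is irrational.
\end{remark}

The last condition is used only for $d=3$.
\begin{enumerate}
\item[(C5)] One of the following holds.
\begin{enumerate}[(a)]
\item The saddle $p$ is sectionally dissipative.
\item The stable eigenvalues of $p$ are not real.
\item The stable eigenvalues of $p$ have different moduli, $W^s(q)$ is transverse at $s$ to an extended unstable manifold of $p$, and the admissible lines in (C4) can be chosen different from the strong stable direction of $p$ at $r$.
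\end{enumerate}
\end{enumerate}
Here an extended unstable manifold is a locally invariant surface tangent at $p$ to the unstable and weak stable eigendirections.
Its tangent planes along $W^u(p)$ are uniquely determined.

\section{Lemmas about local maps and curvatures}\label{s3}

This section contains three lemmas.
\begin{itemize}
\item Lemma \ref{cross} describes long passages near a saddle.
\item Lemma \ref{grass} shows that the action on planes near $\mathcal G$ expands very little.
\item Lemma \ref{planes} bounds the curvature of the iterates of $W^u(p_\ep)$ and finds their limit directions.
\end{itemize}
Let the family be $C^\ell$, $2\le\ell\le\infty$.
The first lemma is the standard solution of Shilnikov's boundary value problem \cite{SSTC}.

\begin{lemma}\label{cross}
There is $\kappa<1$ such that the following holds for all sufficiently small closed balls $D^u,D^s$ in adapted norms, and all small $\ep$.
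For each $m\ge1$ and $(x,z)\in D^u\times D^s$, there is a unique orbit segment $(x_j,z_j)_{j=0}^m$ in $D^u\times D^s$ with $x_m=x$ and $z_0=z$.
It satisfies
\[
|x_j|\le\kappa^{m-j}|x|,\qquad |z_j|\le\kappa^j|z|.
\]
Its derivatives in $(x,z,\ep)$ of each finite order at most $\ell$ are bounded uniformly in $j$ and $m$.
The functions $x_0$ and $z_m$ tend to $0$ in $C^\ell$, and their $C^1$ norms are $O(\kappa^{m/2})$.
\end{lemma}

\begin{proof}
Write $(\bar x,\bar z)=\varphi_\ep(x,z)$ in the form $x=a(\bar x,z,\ep)$, $\bar z=b(\bar x,z,\ep)$.
Then $a(0,z,\ep)=0$ and $b(\bar x,0,\ep)=0$.
On a small box, $(a,b)$ is $\kappa$-Lipschitz in $(\bar x,z)$ for the maximum of the two norms.
Hence $|a|\le\kappa|\bar x|$ and $|b|\le\kappa|z|$.

The equations $x_j=a(x_{j+1},z_j,\ep)$ and $z_{j+1}=b(x_{j+1},z_j,\ep)$ define a $\kappa$-contraction on sequences with the supremum norm.
Its derivatives of each admissible order are bounded and equicontinuous, uniformly in $m$.
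The same is therefore true of its fixed point.
Since $x_0$ and $z_m$ are $O(\kappa^m)$, the Arzel\`a--Ascoli theorem gives the $C^\ell$ convergence.
The last estimate follows from $\|f\|_{C^1}^2\le C\|f\|_{C^0}\|f\|_{C^2}$.
\end{proof}

\begin{lemma}\label{grass}
Fix $L>1$ with $L^2\kappa<1$.
For a suitable metric on the Grassmannian of $k$-planes, $\mathcal G$ has arbitrarily small open neighborhoods $\mathcal U$ with the following property.
Every matrix in some convex neighborhood $\mathcal N$ of $\Gamma$ maps $\mathcal U$ into itself with derivative of norm at most $L$.
\end{lemma}

\begin{proof}
Choose an inner product for which $V^+,V^0,V^-$ are orthogonal, and for which the norms of $\Gamma^{\pm1}$ on each of them are close to the spectral radii.
At $E\in\mathcal G$, the derivative of the action of $\Gamma$ has norm at most $\|\Gamma|_{\R^u/E}\|\,\|(\Gamma|_E)^{-1}\|$.
This is less than $L$, because $V^+\subset E\subset V^+\oplus V^0$.

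For $E$ near $\mathcal G$, let $\alpha(E)$ be the largest ratio of the $V^-$ component to the $V^+\oplus V^0$ component of a nonzero vector of $E$.
Let $\alpha^*(E)$ be the largest value of $\|\omega|_{V^+}\|/\|\omega|_{V^0\oplus V^-}\|$ over nonzero covectors $\omega$ annihilating $E$.
Both functions are multiplied by at most a fixed factor less than one under $\Gamma$, and their common zero set is $\mathcal G$.
So $\Gamma$ maps the closure of $\mathcal U=\{\alpha<\eta,\ \alpha^*<\eta\}$ into $\mathcal U$ for small $\eta$.
The lemma follows by continuity.
\end{proof}

Suppose that $E\in\mathcal U$ and $A_1,\dots,A_n\in\mathcal N$ depend differentiably on some variable.
By the chain rule, $E'=A_n\cdots A_1E$ satisfies
\begin{equation}\label{chain}
\|\dot E'\|\le L^n\|\dot E\|+C\sum_{j=1}^nL^{n-j}\|\dot A_j\|.
\end{equation}
Fix $\mathcal U$ and $\mathcal N$.
Shrink the box so that the derivative of the $x$-component of $\varphi_\ep$ along any graph $z=z(x)$ of slope at most one lies in $\mathcal N$, and move $r,s$ into its interior.
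Apply \eqref{chain} along the segment joining $\Gamma$ to $dg_{g^{-n-1}(x_r)}$.
It shows that consecutive terms in the definition of $H$ are at distance $O((L\kappa)^n)$.
Thus $H$ is well defined.

\subsection*{The iterated disks}
By (C1), the family of local pieces of $W^u(p_\ep)$ near $s$ is a graph over $(x,\mu)$:
\[
\nu=h(x,\mu),\qquad z=\zeta(x,\mu).
\]
Here $h(0,\mu)=0$ and $\partial_xh(0,0)$ is onto.
For a linear map $\theta:\R^c\to\R^{d-u}$ in a fixed compact set, this piece of $W^u(p_\ep)$ lies in the $u$-dimensional disk
\begin{equation}\label{pencil}
\Sigma^\theta_\ep=\{z=\zeta(x,\mu)+\theta(h(x,\mu)-\nu)\}.
\end{equation}
By Lemma \ref{cross}, for large $m$ the equation $(x_0,z_0)\in\Sigma_\ep^\theta$ has a unique solution $z_0$.
Hence $\varphi_\ep^m(\Sigma^\theta_\ep)$ contains the graph of a function $\zeta_m(\cdot,\ep):D^u\to D^s$.
Let $X_m(x,\ep)$ be the $x$-coordinate of $\varphi_\ep^{-m}(x,\zeta_m(x,\ep))$.
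Both $\zeta_m$ and $X_m$ tend to $0$ in $C^\ell$, jointly in $(x,\ep,\theta)$.
They are $O(\kappa^m)$ in $C^0$ and $O(\kappa^{m/2})$ in $C^1$.
The set
\[
l_{m,\ep}=\{(x,\zeta_m(x,\ep)):\ h(X_m(x,\ep),\mu)=\nu\}
\]
lies in $W^u(p_\ep)$ and does not depend on $\theta$.
Its defining equation can be solved as $\nu=N_m(x,\mu)$, where $N_m\to0$ in $C^2$ and $N_m=O(\kappa^m)$.

Now take $\theta=0$, and let $E_m(x,\ep)$ be the kernel of the $x$-derivative of $h(X_m(x,\ep),\mu)$.
This is a $C^1$ field of $k$-planes on $D^u$.
The projection of $l_{m,\ep}$ to $D^u$ is an integral manifold of it.

\begin{lemma}\label{planes}
Suppose that {\rm(C3)} holds.
\begin{enumerate}[\rm(1)]
\item For large $m$ and small $\ep$, we have $\|\partial_xE_m\|\le C$ and $\|\partial_\ep E_m\|\le CL^m$.
In particular, the projections of the $l_{m,\ep}$ have uniformly bounded second fundamental forms.
\item If $m_i\to\infty$ and $\ep_i\to0$, then along a subsequence there is $E\in\mathcal G$ such that $E_{m_i+j}(x_r,\ep_i)\to H(\Gamma^jE)$ for every $j\in\mathbb Z$.
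\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_j(x,\ep)$ be the $x$-component of $\varphi_\ep(x,\zeta_j(x,\ep))$.
For large $j$, these maps are uniformly $C^2$ bounded, they fix $x=0$, and $\partial_xg_j\in\mathcal N$.
By the cross form in the proof of Lemma \ref{cross}, $g_j^{-1}$ is a $\kappa$-contraction of $D^u$.
Also, $g_j$ carries $E_j$ to $E_{j+1}$.

By (C3), we can fix a large $m_0$ such that $E_{m_0}(x,\ep)\in\mathcal U$ for all $(x,\ep)$ near $(0,0)$.
Put $x_m=x$, $x_j=g_j^{-1}(x_{j+1})$ and $A_j=\partial_xg_j(x_j,\ep)$.
For large $m$,
\[
E_m(x,\ep)=A_{m-1}\cdots A_{m_0}E_{m_0}(x_{m_0},\ep),\qquad E_{m_0}(x_{m_0},\ep)\in\mathcal U.
\]
We have $\|\partial_xx_j\|\le\kappa^{m-j}$ and $\|\partial_\ep x_j\|\le C$.
Hence $\|\partial_xA_j\|\le C\kappa^{m-j}$ and $\|\partial_\ep A_j\|\le C$.
Since $L\kappa<1$, (1) follows from \eqref{chain}.

For (2), pass to a subsequence with $E_{m_i}(0,\ep_i)\to E$.
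Note that $\partial_xg_j(0,\ep)\to\Gamma$ as $j\to\infty$ and $\ep\to0$.
By (C3) and Lemma \ref{grass}, each of the arbitrarily small neighborhoods in that lemma contains $E_j(0,\ep)$ for all large $j$ and small $\ep$.
Thus $E\in\mathcal G$, and $E_{m_i+j}(0,\ep_i)\to\Gamma^jE$ for every $j$.

Fix $n$, and take $m=m_i+j$, $\ep=\ep_i$, $x=x_r$.
By (1) and \eqref{chain}, the plane $E_m(x_r,\ep)$ is within $C(L\kappa)^n$ of $A_{m-1}\cdots A_{m-n}E_{m-n}(0,\ep)$.
As $i\to\infty$, the latter tends to $d(g^n)_{g^{-n}(x_r)}\Gamma^{j-n}E$.
Now let $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s4}

The three subsections prove the three parts of the theorem.
The homoclinic orbits that we construct pass through $l_{m,\ep}$ at points tending to $r$, with $m\to\infty$ and $\ep\to0$.
They converge to $\mathcal C$, so they eventually lie in $U$.

\subsection{Existence of homoclinic tangencies}
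Put $F_m(x,\ep)=F(x,\zeta_m(x,\ep),\ep)$.

\begin{proposition}\label{exist}
Assume {\rm(C1)} and {\rm(C2)}, and let $\theta$ range over a compact set.
For large $m$, there is a point $(x_m(\theta),\ep_m(\theta))=(x_r,0)+O(\kappa^{m/2})$ with the following properties.
At the parameter $\ep=\ep_m(\theta)$, the point $\tau_m=(x_m,\zeta_m(x_m,\ep))$ belongs to $l_{m,\ep}\cap W^s(p_\ep)$, and $\varphi^m_\ep(\Sigma^\theta_\ep)$ is not transverse to $W^s(p_\ep)$ at $\tau_m$.
The dependence on $\theta$ is smooth if the family is smooth.

If $k=1$ and $Q$ is bounded away from zero on the unit vectors of $E_m(x_m,\ep_m)$, then for large $m$ the point $\tau_m$ is a quadratic homoclinic tangency which unfolds generically with respect to $\ep$.
\end{proposition}

\begin{proof}
With an additional unknown $\lambda\in(\R^{k-1})^*$, consider the system
\[
\nu=h(X_m(x,\ep),\mu),\qquad F_m=0,\qquad \partial_xF_m''=\lambda\,\partial_xF_m'.
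\]
It has as many equations as unknowns $(x,\lambda,\mu,\nu)$.
It converges in $C^1$ to the system obtained by setting $X_m=0$ and $\zeta_m=0$, with an error $O(\kappa^{m/2})$ in $C^0$.
The limit system has the solution $(x_r,0,0,0)$.

We check that this solution is nondegenerate.
A vector in the kernel of the linearization satisfies successively $\dot\nu=0$, $\dot\mu=0$, $\dot x\in K$, and $2Q(\dot x,\cdot)=\dot\lambda A$.
Restricting the last equation to $K$ gives $\dot x=0$, and then $\dot\lambda=0$.
The implicit function theorem now proves the first assertion.

If $k=1$, then $\partial_xF_m=0$ at the solution.
Parametrize $l_{m,\ep}$ by the arc length of its projection, with unit tangent vector $v$ at $x_m$.
The second derivative of $F$ along this curve is $\partial_x^2F_m(v,v)=2Q(v)+o(1)$, which is nonzero.
Finally, $(x,\mu)$ parametrizes $\bigcup_\ep l_{m,\ep}\times\{\ep\}$, and the $\mu$-derivative of $F_m(x,\mu,N_m(x,\mu))$ tends to $-1$.
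This gives the generic unfolding.
\end{proof}

Since $l_{m,\ep}\subset\varphi_\ep^m(\Sigma_\ep^\theta)$, the point $\tau_m$ is always a homoclinic tangency.
If $k=1$ and $r$ is elliptic, then $Q$ is definite on $K=\R^u$.
This proves Theorem \ref{A}(1).

\subsection{Quadratic tangencies for every $\mu$}
Take $\theta=0$, and suppose that Theorem \ref{A}(2) fails.
Then there are $\mu_i\to0$ of sign $\sigma$, and $\rho_i>0$, such that no $\nu$ with $0<|\nu|<\rho_i$ gives a tangency of the required kind at $(\mu_i,\nu)$.
Choose $m_i\ge2i$ so large that
\begin{equation}\label{small}
\|\zeta_m\|_{C^2}+\|N_m\|_{C^2}<\min\{\mu_i^2,\rho_i\}\qquad\text{for all }m\ge m_i-i.
\end{equation}
By Lemma \ref{planes}(2) and (C4), we may pass to a subsequence and add a fixed integer to all the $m_i$, so that $E_{m_i}(x_r,\mu_i,0)$ tends to a $\sigma$-admissible plane $E_*$.
The bound \eqref{small} still holds for $m=m_i$ when $i$ is large.
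Let $v,w$ be as in the definition of admissibility, with $|v|=1$.
Then $A|_{E_*}$ is onto and $w\notin E_*$.

Define
\[
G_i(x)=F_{m_i}(x,\mu_i,N_{m_i}(x,\mu_i)),\qquad
\hat E_i(x)=E_{m_i}(x,\mu_i,N_{m_i}(x,\mu_i)).
\]
The level sets of $N_{m_i}(\cdot,\mu_i)$ are the projections of the disks $l_{m_i,\mu_i,\nu}$, and $\hat E_i$ is their tangent plane field.
Thus $x$ gives a homoclinic tangency at $\nu=N_{m_i}(x,\mu_i)$ if $G_i(x)=0$ and $dG_i|_{\hat E_i(x)}$ is singular.
This tangency unfolds generically with respect to $\nu$ if $dG_i$ is onto at $x$.

\smallskip
\emph{Step 1: existence.}
Put $x=x_r+|\mu_i|^{1/2}\xi$.
By \eqref{small} and Taylor's formula,
\[
\tilde G_i(\xi):=\bigl(|\mu_i|^{-1/2}G_i'(x),\ |\mu_i|^{-1}G_i''(x)\bigr)\longrightarrow(A\xi,\ Q(\xi)-\sigma)
\]
in $C^1$ on compact sets.
By Lemma \ref{planes}(1), the distance from $\hat E_i(x)$ to $E_{m_i}(x_r,\mu_i,0)$ is $O(|\mu_i|^{1/2}+(L\kappa)^{m_i})$.
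Hence $\hat E_i\to E_*$ uniformly.
In continuous frames converging to a frame of $E_*$, the function $\det(d\tilde G_i|_{\hat E_i})$ therefore tends uniformly to a nonzero multiple of $Q(\xi,v)$.

Restrict $\xi$ to the $(k+1)$-dimensional space $E_*\oplus\R w$.
The limit equations are
\[
A\xi=0,\qquad Q(\xi)=\sigma,\qquad Q(\xi,v)=0.
\]
They have the solutions $\xi=\pm w$.
These are nondegenerate, because the first equation cuts out the span of $v,w$, on which $Q$ is diagonal and nondegenerate.
By Brouwer degree, the equations for large $i$ have solutions $\xi_i^\pm\to\pm w$.
Let $x_i^\pm$ be the corresponding points, and put $\nu_i^\pm=N_{m_i}(x_i^\pm,\mu_i)$.

\smallskip
\emph{Step 2: nondegeneracy.}
The map $(A,2Q(w,\cdot))$ is onto, so $dG_i$ is onto at $x_i^\pm$.
Thus the tangencies unfold generically with respect to $\nu$.

Since $A|_{E_*}$ is onto, the equation $G_i'=0$ defines a curve $\gamma_i$ through $x_i^\pm$ in the projection of $l_{m_i,\mu_i,\nu_i^\pm}$.
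Parametrize it by arc length.
At $x_i^\pm$ we have $\dot\gamma_i\to\pm v$, and $\ddot\gamma_i$ is bounded by Lemma \ref{planes}(1) and the $C^2$ bound on $G_i'$.
Since $dG_i''\to0$ there,
\[
\frac{d^2}{dt^2}G_i''(\gamma_i(t))=d^2G_i''(\dot\gamma_i,\dot\gamma_i)+dG_i''\,\ddot\gamma_i\longrightarrow2Q(v)\ne0.
\]
So the tangencies are quadratic.

\smallskip
\emph{Step 3: nonzero parameters.}
By \eqref{small}, $|\nu_i^\pm|<\rho_i$.
If $c\ge2$, a generically unfolding quadratic tangency persists along a hypersurface of $\nu$-space, so we can move it slightly to a nonzero $\nu$.

Let $c=1$, and suppose that $\nu_i^+=\nu_i^-$ for infinitely many $i$.
Apply Rolle's theorem to the function $h(X_{m_i}(\cdot,\mu_i,\nu_i^+),\mu_i)$.
It shows that $x_i^+-x_i^-$ lies in $E_{m_i}(x,\mu_i,\nu_i^+)$ for some $x$ between the two points.
In the limit $w\in E_*$, which is false.
So one of $\nu_i^\pm$ is nonzero.

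In both cases we contradict the choice of $\rho_i$.
This proves Theorem \ref{A}(2).

\subsection{Examples}
Suppose that the maps near $q$ and $p$ are
\[
(x,y,z)\mapsto(\alpha x,\beta y,z/2),\qquad (X,Y,Z)\mapsto(X/2,Y/2,2Z),\qquad\alpha,\beta>1.
\]
Let the transitions along the orbits of $s$ and $r$, for small $X,Y,Z$ and $x,y,z$, be
\begin{align*}
(X,Y,1+Z)&\mapsto(Z,\ Y+\nu,\ 1-X),\\
(1+x,1+y,z)&\mapsto(1+x,\ 1+y,\ z+Q(x,y)-\mu).
\end{align*}
All these maps preserve orientation, and they can be realized by a smooth family of diffeomorphisms by isotopy extension.
For a nondegenerate quadratic form $Q$, conditions (C1) and (C2) hold.
For small $U$, every orbit in $U$ is described by these four maps.

Take $Q=xy+y^2$.
If $\alpha>\beta$, then (C3) holds and (C4) fails.
If $\alpha<\beta$, then (C4) holds and (C3) fails.
Each of the four maps sends every plane on which the second coordinate is constant to another such plane, and is affine on it.
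The $Z$-axis $W^u_{\rm loc}(p)$ lies in such a plane.
Hence, along any homoclinic orbit in $U$, the manifold $W^u(p)$ returns to the chart at $p$ as a straight segment.
If it is tangent to $W^s_{\rm loc}(p)=\{Z=0\}$, it is contained in that plane.
So no such tangency is quadratic.

Now take $Q=x^2+y^2$ and $\alpha>\beta$.
Then (C1)--(C4) hold with $\sigma=1$.
An orbit arriving near $r$ from $s$ has $z>0$, while entering $W^s_{\rm loc}(p)$ from there requires $z=\mu-Q$.
Thus $U$ contains no homoclinic orbit of $p$ when $\mu\le0$.
This completes the proof of Theorem \ref{A}. \qed

\section{Proof of Theorem \ref{B}}\label{s5}

Throughout this section, $d=3$ and all families are $C^\infty$.
\begin{itemize}
\item Subsection \ref{ss1} defines a renormalization property and verifies it for one polynomial family.
\item Subsection \ref{ss2} constructs a curve of tangencies and rescales the return maps along it.
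\item Subsection \ref{ss3} selects the right point on this curve.
\end{itemize}

\subsection{Quadratic-like renormalizations}\label{ss1}
Enlarging $\mathcal B$ and shrinking $\mathcal V$, we may assume that every family of embeddings in $\mathcal V$ generically unfolds a quadratic homoclinic tangency of a sectionally dissipative saddle.
This is well known (compare \cite[Chapter 6]{PT}), and we recall the reason.

Let $f_a(x)=x^2+a$, and let $x_a$ be its fixed point with $x_{-2}=2$.
The corresponding fixed point of $\mathcal P_{-2}$ has eigenvalues $4,0,0$.
For large $N$, the function $f_a^N-x_a$ has a nondegenerate critical point near $2\cos(2^{1-N}\pi)$, with critical value $a^2+a-x_a$.
This value vanishes at $a=-2$ with derivative $-8/3$.
The local invariant manifolds, with their parameter dependence, vary continuously in $C^2$ with the family, also for noninvertible maps.
So this generically unfolding tangency persists.

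We say that a one-parameter family of maps, possibly noninvertible, has \emph{property} (V) if some iterate of it belongs to $\mathcal V$ after an affine change of parameter and a smooth, parameter-dependent change of coordinates.
This property is $C^3$ open.
In particular, if rescaled iterates of a family converge in $C^\infty$ on compact sets to a family with property (V), then the original family has property (V).

\begin{lemma}\label{mira}
There is $B_*\in\R$ such that the family
\[
(X,Y,Z)\mapsto(Y,\ Z,\ a+Y^2+B_*Z),
\]
with parameter $a$, has property {\rm(V)}.
\end{lemma}

\begin{proof}
The image does not depend on $X$.
Multiplying this coordinate by a small constant makes the first component of any given iterate as small as we wish on a given compact set.
So it suffices to bring an iterate of the planar family $(x,y)\mapsto(y,a+x^2+By)$, for a fixed $B$, sufficiently close to $(x^2+a,0)$.

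Write $a=-2+\alpha$ and $\bp=(\alpha,B)$.
The second iterate is
\[
G_\bp(x,y)=(x',\ a+y^2+Bx'),\qquad x'=a+x^2+By.
\]
We allow complex variables, so that locally uniform convergence implies convergence of all derivatives.
The map $G_\bp$ has a fixed point $O_\bp$ whose coordinates both equal $2-(\alpha+2B)/3+O(|\bp|^2)$.
For $\bx=(x,y)$, direct computation gives
\begin{equation}\label{Theta}
\begin{split}
\Theta(\bx,\bp):={}&G_\bp^2(\bx)-O_\bp\\
={}&-4\bigl(x^2+L_1(\bp),\ y^2+L_2(\bp)\bigr)+O(|\bp|^2+|\bp||\bx|+|\bx|^3),
\end{split}
\end{equation}
where $L_1=(2\alpha+B)/3$ and $L_2=(2\alpha-8B)/3$.
When $B=0$, the function $\Theta$ is even in $\bx$.

The entire function $\chi(t)=2\cosh\sqrt t$ satisfies $\chi(4t)=\chi(t)^2-2$, $\chi(0)=2$ and $\chi'(0)=1$.
We claim that, locally uniformly,
\begin{equation}\label{Xi}
\Xi_n(\mathbf t,\tilde\bp):=G^n_{\bp}(O_\bp+4^{-n}\mathbf t)\big|_{\bp=4^{-n}\tilde\bp}\longrightarrow(\chi(t_1),\chi(t_2)).
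\end{equation}
For $\tilde\bp=0$, this follows from the functional equation, and the $j$-th point of the orbit is $O(4^{j-n})$ away from $O_0$.
In coordinates centered at the fixed points, $G_\bp(\mathbf w)-G_0(\mathbf w)=O(4^{-n}|\mathbf w|)$ on bounded sets.
So the distance $d_j$ between the two centered orbits satisfies
\[
d_{j+1}\le(4+C4^{j-n})d_j+C4^{j-2n}
\]
as long as $d_j\le4^{j-n}$.
Induction gives $d_j\le C'j4^{j-2n}$ for $j\le n$, which proves \eqref{Xi}.

We have $G_\bp^{n+2}(\bx)=\Xi_n(4^n\Theta(\bx,\bp),4^n\bp)$.
For $\bp=(4^{-n}\tilde\alpha,0)$, the two components of $G_\bp^{n+2}(0)$ are equal and tend to $\chi(-8\tilde\alpha/3)$.
The function $\chi$ has a simple zero at $-\pi^2/4$, with derivative $2/\pi$.
Hence there are real $\alpha_n$ with $G^{n+2}_{(\alpha_n,0)}(0)=0$ and $-\frac83 4^n\alpha_n\to-\pi^2/4$.

Put $\delta_n=-4^{-n-1}\pi/2$, and substitute $\bx=\delta_n\hat\bx$ and $\bp=(\alpha_n,0)+\delta_n^2\hat\bp$.
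Let $\mathbf m=(\hat x^2+L_1(\hat\bp),\hat y^2+L_2(\hat\bp))$.
By \eqref{Theta} and evenness, the first argument of $\Xi_n$ differs from its value at $(\hat\bx,\hat\bp)=0$ by $\delta_n\frac\pi2(\mathbf m+o(1))$.
The second argument changes by $O(\delta_n)$.
By \eqref{Xi}, the corresponding partial derivatives of $\Xi_n$ tend to $\frac2\pi\mathrm{Id}$ and $0$.
Therefore
\begin{equation}\label{prod}
\delta_n^{-1}G^{n+2}_{(\alpha_n,0)+\delta_n^2\hat\bp}(\delta_n\hat\bx)\longrightarrow\bigl(\hat x^2+L_1(\hat\bp),\ \hat y^2+L_2(\hat\bp)\bigr).
\end{equation}

Fix $\hat B=-2/3$.
Then $L_2=L_1+2$, and the limit in \eqref{prod} is the family $W_a(x,y)=(x^2+a,\ y^2+a+2)$ with $a=L_1$.
We renormalize once more.
In $W_a^{n+2}$, put $a=-2+\alpha_n+\delta_n^2\hat\alpha$, $x=\delta_n\hat x$ and $y=\hat y/n$.
By \eqref{prod} with $\hat B=0$, the first rescaled component tends to $\hat x^2+2\hat\alpha/3$.
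The second tends to $0$, because $|y_{j+1}|\le|y_j|/2+O(4^{-n})$ along the orbit.

Thus an iterate of $W$ can be brought arbitrarily close to $(x^2+a,0)$.
Fix one that is sufficiently close.
By \eqref{prod}, the choice $B_*=-\frac23\delta_N^2$ then works for large $N$.
\end{proof}

\subsection{Rescaling along a curve of tangencies}\label{ss2}
Assume (C1)--(C5) and $J_p\ne1$.
Now $\theta$ in \eqref{pencil} is a number.
We let it range over $I=[-\theta_0,\theta_0]$, where $\theta_0$ will be chosen in Lemma \ref{select}.

By Lemma \ref{planes}(2) and (C4), there is a sequence of $m$ along which $E_m(x_r,0)$ tends to a line $E_*$ on which $Q\ne0$.
In case (C5)(c), we also choose $E_*$ different from the strong stable direction.
Since $L\kappa^{1/2}<1$, Lemma \ref{planes}(1) gives
\begin{equation}\label{dir}
E_m(x_m(\theta),\ep_m(\theta))\to E_*\qquad\text{uniformly for }\theta\in I.
\end{equation}
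For large $m$ in this sequence, Proposition \ref{exist} therefore gives a smooth family $\tau_m(\theta)$ of generically unfolding quadratic tangencies.
Fix such an $m$.

Take coordinates $(\eta,w)\in\R^2\times\R$ near $p_\ep$ in which $W^s_{\rm loc}=\{w=0\}$ and $W^u_{\rm loc}=\{\eta=0\}$.
Choose iterates $s^-\in W^u_{\rm loc}(p)$ of $s$ and $r^+\in W^s_{\rm loc}(p)$ of $r$ inside a box to which Lemma \ref{cross} applies.
The orbit of $\tau_m(\theta)$ has points $(0,w^-)$ and $(\eta^+,0)$ near $s^-$ and $r^+$.
Let $T=(T_1,T_2)$ be the iterate of $\varphi_\ep$ which takes the first point to the second when $\ep=\ep_m(\theta)$.

The function $S(t)=T_2(0,t)$ has a nondegenerate critical point at $w^-$, with critical value zero.
The gradient $\mathbf n(\theta)$ of the critical value with respect to $\ep$ is nonzero.
Set
\[
\psi_{\omega,\theta}=\varphi_{\ep_m(\theta)+\omega\mathbf n(\theta)}.
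\]
For fixed $\theta$, this is the restriction of our family to a line, and $\partial_\omega S\ne0$.
At $(0,w^-)$ and $\omega=0$, put $\bv=\partial_wT_1$ and $\bc=\partial_\eta T_2$.
Both are nonzero, because $dT$ is invertible and $\partial_wT_2=0$.

By Lemma \ref{cross}, an orbit segment of length $n$ near $p$ is determined by $\eta=\eta_0$ and $t=w_n$.
Write $\eta_n=\Phi_n(\eta,t)$ and $w_0=\Psi_n(\eta,t)$, and use $(\eta,t)$ as coordinates for its initial point.
The return map $R_n=T\circ\psi^n$ sends $(\eta,t)$ to $(\bar\eta,\bar t)$ exactly when
\begin{equation}\label{return}
\begin{split}
\bar\eta&=P_n(\eta,t):=T_1(\Phi_n(\eta,t),t),\\
0&=S_n(\eta,t,\bar t):=T_2(\Phi_n(\eta,t),t)-\Psi_n(P_n(\eta,t),\bar t).
\end{split}
\end{equation}
As $n\to\infty$, we have $P_n\to T_1(0,t)$ and $S_n\to S(t)$ in $C^\infty$, jointly with $(\omega,\theta)$.
Hence the equations
\[
\eta=P_n(\eta,t),\qquad S_n(\eta,t,t)=0,\qquad(\partial_tS_n)(\eta,t,t)=0
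\]
have a unique solution $(\eta_n^*,t_n^*,\omega_n^*)=(\eta^+,w^-,0)+O(\kappa^{n/2})$ near $(\eta^+,w^-,0)$.
It is continuous in $\theta$.
Here $\partial_t$ refers to the second argument, and $\kappa$ is now the constant of Lemma \ref{cross} for $p$.

At this fixed point of $R_n$, define
\begin{gather*}
A_n=\partial_\eta P_n,\quad \bv_n=\partial_tP_n,\quad \bc_n=\partial_\eta S_n,\quad e_n=-\partial_{\bar t}S_n,\quad D_n=\partial_\eta\Phi_n,\\
b_n=\bc_n\bv_n,\qquad \Delta_n=\det\begin{pmatrix}A_n&\bv_n\\ \bc_n&0\end{pmatrix}.
\end{gather*}
Uniformly in $\theta$, we have $A_n,\bc_n,e_n,D_n\to0$ and $\bv_n\to\bv$.
Also $e_n=\partial_t\Psi_n\ne0$.
The Jacobian of $R_n$ at the fixed point is $\Delta_n/e_n$, and that of $\psi^n$ in the coordinates $(\eta,w)$ is $\det D_n/e_n$.
Together with \eqref{return}, this gives
\begin{equation}\label{det}
\Delta_n=\det dT\cdot\det D_n\ne0,\qquad \bc_n=(\bc+o(1))D_n.
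\end{equation}
The periodic orbit spends all but boundedly many iterates in any given neighborhood of the saddle.
So, if $m$ is large, $|\Delta_n/e_n|$ tends to $0$ when $J_p<1$, and to $\infty$ when $J_p>1$.

\begin{lemma}\label{rescale}
Let $\theta_n\in I$ be given for infinitely many $n$, and evaluate the quantities above at $\theta_n$.
\begin{enumerate}[\rm(1)]
\item If $J_p<1$ and $b_n/e_n\to0$, then the family $\omega\mapsto\psi_{\omega,\theta_n}$ has property {\rm(V)} near $\omega_n^*$ for large $n$.
\item If $J_p>1$ and $b_n=-B_*\Delta_n$, then the same holds for $\omega\mapsto\psi_{\omega,\theta_n}^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the basis $\bv_n,\bv_n^\perp$ in the $\eta$-plane, and drop the index $n$ from the coefficients.
Write $A_n=(a_{ij})$ and $\bc_n=(b,b')$.
Then
\begin{equation}\label{det2}
\Delta=a_{21}b'-a_{22}b.
\end{equation}
The numbers $\gamma=\frac12\partial_t^2S_n$ and $\gamma'=\partial_\omega S_n$ at the fixed point are bounded and bounded away from zero.
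For numbers $\delta,\rho$ with $0<|\rho|\le1$ and $\delta/\rho\to0$, substitute
\[
t=t_n^*+\frac\delta\gamma x,\qquad \eta=\eta_n^*+\frac\delta\gamma(y,\rho z),\qquad \omega=\omega_n^*+\frac{\delta^2}{\gamma\gamma'}a,
\]
and likewise for $\bar t$ and $\bar\eta$.
All second derivatives of $S_n$ involving $\eta$ or $\bar t$ tend to zero.
Taylor's formula therefore turns \eqref{return} into
\begin{equation}\label{scaled}
\begin{gathered}
\frac e\delta\,\bar x=a+x^2+\frac b\delta\,y+\frac{b'\rho}\delta\,z+o(1),\\
\bar y=x+o(1),\qquad \bar z=\frac{a_{21}}\rho\,y+o(1).
\end{gathered}
\end{equation}
The errors tend to zero in $C^\infty$ on compact sets of $(a,x,y,z,\bar x)$.

(1) Take $\delta=e$.
By \eqref{det2}, $a_{21}b'=o(e)$.
Since also $e,a_{21},b'\to0$, the ratio of $\max\{|e|,|a_{21}|\}$ to $\min\{1,|e/b'|\}$ tends to zero, where $|e/0|=\infty$.
Let $\rho$ be the geometric mean of these two numbers.
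Then $\delta/\rho$, $a_{21}/\rho$ and $b'\rho/\delta$ all tend to zero.
So the rescaled return maps tend to $(x,y,z)\mapsto(x^2+a,x,0)$.
This family has property (V), as one sees by multiplying $y$ by a small constant.

(2) Take $\delta=\Delta$ and $\rho=a_{21}$.
By \eqref{det2}, $a_{21}b'=(1+o(1))\Delta$.
Hence $\rho\ne0$, $\delta/\rho\to0$ and $b'\rho/\delta\to1$.
Also $e/\delta\to0$.
The equations \eqref{scaled} tend to
\[
0=a+x^2-B_*y+z,\qquad \bar y=x,\qquad \bar z=y.
\]
By the implicit function theorem, the rescaled inverses of $R_n$ tend to
\[
(\bar x,\bar y,\bar z)\mapsto(\bar y,\ \bar z,\ -a-\bar y^2+B_*\bar z).
\]
Changing the signs of all three coordinates gives the family of Lemma \ref{mira}.
\end{proof}

\subsection{Selection of the parameter}\label{ss3}

\begin{lemma}\label{select}
For a suitable box at $p$, a suitable $\theta_0$, and all large $m$ in our sequence, there are $\theta_n\in I$ satisfying the hypothesis of Lemma \ref{rescale}.
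\end{lemma}

\begin{proof}
Let $G$ be the $\eta$-component of $\psi$ near $p$, and let $\Gamma^s=\partial_\eta G(0,0)$, at the parameter $(\omega_n^*,\theta)$.
Differentiating the orbit segment with $t$ fixed gives
\[
D_n=\Gamma_{n-1}\cdots\Gamma_0,\qquad
\Gamma_j=\partial_\eta G(\eta_j,w_j)+\partial_wG(\eta_j,w_j)\,\partial_\eta\Psi_{n-j}(\eta_j,t).
\]
Since $G(0,w)=0$, we have $\partial_wG=O(|\eta|)$.
If the box has size $\varrho$, Lemma \ref{cross} therefore gives
\begin{equation}\label{summable}
\|\Gamma_j-\Gamma^s\|\le C\varrho(\kappa^j+\kappa^{n-j}),
\end{equation}
with $C$ independent of $\varrho$, $m$ and $n$.

\smallskip
\emph{Case} (C5)(a).
Here $J_p<1$, and we take $\theta_n=0$.
Let $\lambda_s$ be the spectral radius of $\Gamma^s$ and $\lambda_u$ the modulus of the unstable eigenvalue, at $\omega=0$.
For large $m$, $\lambda_s\lambda_u<1$.
By \eqref{summable} and the formula for the Jacobian of $\psi^n$, we have $\|D_n\|\le(\lambda_s+o(1))^n$ and $|e_n|^{-1}=(\lambda_u+o(1))^n$.
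Hence $b_n/e_n\to0$.

\smallskip
In the other two cases we prove the following claim.

\smallskip
$(*)$ \emph{There is $\beta>0$ such that, for infinitely many $n$, the continuous function $b_n/|D_n\bv_n|$ on $I$ takes a value above $\beta$ and a value below $-\beta$.}

\smallskip
This suffices.
Indeed, by \eqref{det},
\[
|\Delta_n|\le C|\det D_n|\le C'\|D_n\|\,|D_n\bv_n|=o(|D_n\bv_n|).
\]
So for any fixed $B$, the function $b_n+B\Delta_n$ has a zero $\theta_n$ for infinitely many $n$.
Take $B=0$ if $J_p<1$, and $B=B_*$ if $J_p>1$.

To prove $(*)$, note that by \eqref{det}
\begin{equation}\label{angle}
\frac{b_n}{|D_n\bv_n|}=\bc(\theta)\,\frac{D_n\bv_n}{|D_n\bv_n|}+o(1)\qquad(n\to\infty).
\end{equation}
We first describe $\bv(\theta)$ and $\bc(\theta)$ for large $m$.
By \eqref{dir}, the line $\R\bv(\theta)$ tends, uniformly in $\theta$, to the image of $E_*$ at $r^+$.

By Proposition \ref{exist}, the surfaces $W^s(p_\ep)$ and $\Sigma_\ep^\theta$ have the same tangent plane at $\varphi_\ep^{-m}(\tau_m)$.
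This plane tends to the kernel of $dz-d\zeta-\theta\,dh$ at $s$.
The covectors $dz-d\zeta$ and $dh$ are independent and annihilate $T_sW^u(p)$.
Their pullbacks to $s^-$ thus form a basis $\bc^0,\bc^1$ of covectors in the $\eta$-plane.
We conclude that
\begin{equation}\label{turn}
\bc(\theta)\text{ is a nonvanishing continuous multiple of }\bc^0-\theta\bc^1+o(1),
\end{equation}
where the error tends to zero uniformly on $I$ as $m\to\infty$.
Moreover, $\ker\bc^1$ is the direction of $W^s(q)$ modulo $TW^u(p)$.

\smallskip
\emph{Case} (C5)(b).
Choose the coordinates so that $\Gamma^s$ is a positive multiple of a rotation.
Let $\vartheta(\theta)\notin\pi\mathbb Z$ be its angle at $\omega=0$.
The angle at $\omega_n^*$ differs from this by $O(\kappa^{n/2})$.
By \eqref{summable}, we can fix $\varrho$ so small that, for large $n$, the vector $D_n\bv_n$ makes an angle less than $\pi/20$ with $\bv(\theta)$ rotated by $n\vartheta(\theta)$.

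Let $\phi(\theta)$ be a continuous determination of the angle from the vector dual to $\bc(\theta)$ to $\bv(\theta)$.
By \eqref{turn}, if $\theta_0$ and then $m$ are large, $\phi(I)$ has length greater than $9\pi/10$.
By \eqref{angle}, it suffices to show that, for infinitely many $n$, the range of $n\vartheta+\phi$ contains a translate of $[2\pi/5,3\pi/5]$ by a multiple of $\pi$.

If $\vartheta$ is not constant on $I$, this holds for all large $n$.
If $\vartheta$ is constant, it holds whenever $n\vartheta$ lies in a certain arc of length $7\pi/10$ in $\R/\pi\mathbb Z$.
The limit points of $n\vartheta$ form a nontrivial closed subgroup, whose gaps have length at most $\pi/2$.
So this occurs infinitely often.

\smallskip
\emph{Case} (C5)(c).
For small $\varrho$, all the $\Gamma_j$ preserve a cone about the weak stable eigendirection and contract it projectively at a uniform rate.
As $n\to\infty$, any fixed number of the first factors $\Gamma_j$ converge to the derivatives of $\psi|_{W^s(p)}$ along the forward orbit of $(\eta^+,0)$.
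For large $m$, the vector $\bv(\theta)$ is bounded away from the strong stable direction.
Hence $\bv_n$ enters the cone after a bounded number of factors.

Any fixed number of the last factors converge to the action of $d\psi$ on $TM/TW^u(p)$ along the backward orbit of $(0,w^-)$.
By the cone contraction, the line $\R D_n\bv_n$ converges, uniformly in $\theta$, to the direction of the extended unstable manifold modulo $TW^u(p)$ at $(0,w^-)$.
As $m\to\infty$, this direction tends to the corresponding direction $\R\mathbf e$ at $s^-$, where $|\mathbf e|=1$.

The transversality in (C5)(c) says that $\bc^1\mathbf e\ne0$.
Choose $\theta_0$ so that $(\bc^0-\theta\bc^1)\mathbf e$ has opposite signs at $\theta=\pm\theta_0$.
For large $m$ and then large $n$, continuity in $\theta$ keeps $D_n\bv_n/|D_n\bv_n|$ close to one of $\pm\mathbf e$ on all of $I$.
Now $(*)$ follows from \eqref{angle} and \eqref{turn}.
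\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) If $J_p<1$, apply Lemmas \ref{select} and \ref{rescale}(1) to the given family.
If $J_q<1$, apply Lemmas \ref{select} and \ref{rescale}(2) to the inverse family, whose saddle of index one has Jacobian $1/J_q>1$.
In both cases we obtain straight segments of parameters, arbitrarily near $(0,0)$, along which $\{\varphi_\ep\}$ has property (V).
For large $m$ and $n$, all the orbit segments involved lie in $U$.

Property (V) gives the asserted homoclinic tangency.
By openness, it also holds, with the same iterate, on all nearby parallel segments.
By Theorem \ref{viana}, each of these contains a set of positive linear measure on which that iterate has a strange attractor.
The orbit of this attractor is a strange attractor of $\varphi_\ep$ in $U$.

To apply Fubini's theorem, we check measurability.
The closure of the unstable manifold in Theorem \ref{viana} is a Borel function of $\ep$.
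That it contains a dense orbit with exponential growth is an analytic condition on $\ep$.
That its basin has interior is a countable union of coanalytic conditions.
So the set of parameters for which it is a strange attractor is Lebesgue measurable, and it has positive planar measure.

(2) Every orbit of $\mathcal C$ spends all but boundedly many iterates near $p$ or $q$.
Hence $|\det d\varphi^N|>2$ on $\mathcal C$ for some $N$.
The same inequality holds on a relatively compact neighborhood $U$ for every $\psi$ that is $C^1$ close to $\varphi$.
The set $Z$ of points whose forward $\psi$-orbit stays in $U$ satisfies $\psi^N(Z)\subset Z$, so it has zero volume.
The basin of a compact invariant subset of $U$ lies in $\bigcup_n\psi^{-n}(Z)$, and hence has empty interior.
\end{proof}

\section{Proof of Corollary \ref{C}}\label{s6}

Choose small disjoint balls about $s$ and $r$ which meet $\mathcal C$ only in these points.
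Compose the map on the left with a diffeomorphism $\chi$ supported in these balls.
This moves the local pieces of $W^u(p)$ at $s$ and of $W^u(q)$ at $r$ by $\chi$.
It does not move the corresponding pieces of $W^s(q)$ and $W^s(p)$.

First approximate $\varphi$ by a $C^\infty$ diffeomorphism.
If $d=3$, arrange that the stable eigenvalues of $p$ either have different moduli or have argument an irrational multiple of $\pi$, and likewise for the unstable eigenvalues of $q$.
If $d=3$ and $\min\{J_p,J_q\}\le1$, arrange also that this minimum becomes less than one.

The four local pieces move only slightly in $C^1$.
So a map $\chi$ that is $C^\infty$ close to the identity, and affine near $s$ and $r$, restores both intersections and the tangency.
Further small changes of the $2$-jets of $\chi$ make $s$ quasi-transverse and $r$ nondegenerate.

If $d=3$, we also rotate slightly at $s$, and within the common tangent plane at $r$, and adjust $Q$.
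In this way we obtain the transversality to the extended manifolds, distinct strong directions at $r$, and nonvanishing of $Q$ on those directions, whenever these objects are defined.
By Remark \ref{r3d}, conditions (C3)--(C5) then hold for both the map and its inverse.
In every dimension, cut-off translations in the two balls embed the map in a $C^\infty$ family satisfying (C1) and (C2).

Part (1) now follows from Theorem \ref{A}(1), applied to this family and to its inverse, and from Theorem \ref{newhouse}.
The equivalence in part (2) follows from the two parts of Theorem \ref{B}.
The sectionally dissipative tangencies of Theorem \ref{B}(1), together with Theorem \ref{newhouse}, give infinitely many strange attractors and sinks.
Finally, if $\min\{J_p,J_q\}>1$, then both Jacobians of $\varphi^{-1}$ are less than one, and the same argument applies to $\varphi^{-1}$. \qed

\end{document}
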